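\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\WH}{W\text{-}\Hilb_\mu}
\newcommand{\HW}{\Hilb^W_\mu}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\conv}{\operatorname{conv}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
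\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Triangular bases, $W$-Hilbert schemes, Coulomb branches]{Triangular bases, $W$-Hilbert schemes,\\ and Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bielawski and Foscolo states that the transverse $W$-Hilbert scheme of a strongly $W$-invariant hypertoric variety is symplectic and flat over $\h^\ast/W$, and that the Coulomb branches of Braverman, Finkelberg, and Nakajima are such schemes or torus reductions of them. Both parts are false as stated: following Webster's observation that the comparison with Coulomb branches can fail, we give an example which refutes each of them. We prove that both parts hold, with no additional hypothesis, once the Hilbert scheme is replaced by the affine completion of its restriction to the complement of a codimension $2$ subset of the base. This changes nothing when the Hilbert scheme is flat. The proof is elementary: flatness, finite generation, and the comparison with Coulomb branches are all read off from one triangular basis.
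\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

Let $T$ be an $n$-dimensional complex torus with Lie algebra $\h$. Nonzero cocharacters $\alpha_1,\dots,\alpha_d$ of $T$ and scalars $\lambda_1,\dots,\lambda_d$ determine an affine hypertoric variety $X$, namely the symplectic reduction of $\C^{2d}\times T^\ast T$ by $(\C^\ast)^d$. It has a moment map $\mu:X\to\h^\ast$. When a Weyl group $W$ acts on $T$ as a reflection group and permutes the pairs $(\alpha_i,\lambda_i)$, it also acts on $X$, and $X$ is called {\em strongly $W$-invariant}.

Bielawski and Foscolo \cite{BF} attach to such an $X$ two schemes over $\h^\ast/W$. The first, $\WH(X)$, parametrises the $W$-invariant subschemes of $X$ which $\mu$ maps isomorphically onto a fibre of $\h^\ast\to\h^\ast/W$. The second, $\HW(X)$, is the closure in the first of the locus of free orbits. We write $\bar\mu$ for the morphism to $\h^\ast/W$.

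If $T$ is a maximal torus of a connected reductive group $G$, and $V$ is a representation of the Langlands dual $G^\vee$, we may take the $\alpha_i$ to be the nonzero weights of $V$ and all $\lambda_i$ to be zero. The resulting variety is denoted by $X(G,V)$. The same data define the Coulomb branch $\sM_C(G^\vee,V)$ of Braverman, Finkelberg, and Nakajima \cite{BFN}. The main theorem of \cite{BF} makes two assertions:
\begin{enumerate}
\item for every strongly $W$-invariant $X$, the scheme $\HW(X)$ equals $\WH(X)$, is an affine symplectic variety, and is flat over $\h^\ast/W$;
\item $\sM_C(G^\vee,V)$ is the Poisson quotient of some $\HW(X)$ by $(\C^\ast)^N$, where $N$ counts the direct factors ${\rm SO}_{2k+1}(\C)$ of $G$.
\end{enumerate}

Our aim is a short proof of this theorem. It cannot be proved in the form just quoted, because {\em both assertions are false} (Theorem B below). The defect, however, lies over a subset of codimension $2$, and it can be removed as follows. Let $\sA$ be the arrangement in $\h^\ast$ consisting of the hyperplanes $\alpha_i=\lambda_i$ and the reflection hyperplanes of $W$. Let $U\subset \h^\ast/W$ be the image of the set of points lying on at most one member of $\sA$. We define
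\[
M(X)=\Spec\Gamma\bigl(\bar\mu^{-1}(U),\sO_{\HW(X)}\bigr).
\]

\begin{theoremA}
\begin{enumerate}
\item Let $X$ be any strongly $W$-invariant hypertoric variety. Then $M(X)$ is an affine symplectic\footnote{In the sense of Beauville \cite{Beau}: it is normal, and its regular locus carries a symplectic form which extends to a regular $2$-form on any resolution.} variety, faithfully flat over $\h^\ast/W$. Over $U$, the schemes $M(X)$, $\HW(X)$, and $\WH(X)$ coincide. The natural morphism $M(X)\to\HW(X)$ is an isomorphism if and only if $\HW(X)$ is flat over $\h^\ast/W$.
\item Let $G$ be any connected reductive group and $V$ any representation of $G^\vee$. Let $\tilde G$ be obtained from $G$ by replacing each of its $N$ direct factors ${\rm SO}_{2k+1}(\C)$ with ${\rm Spin}^c_{2k+1}(\C)$. Then $V$ extends to $\tilde G^\vee$, and $\sM_C(G^\vee,V)$ is Poisson isomorphic to the Poisson quotient of $M(X(\tilde G,V))$ by $(\C^\ast)^N$.
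\end{enumerate}
\end{theoremA}

The hypotheses are those of \cite{BF}. A scheme flat over $\h^\ast/W$ is the closure of its part over $U$, so Theorem A gives the original conclusions for every $X$ such that $\WH(X)$ is flat. The next result shows that in general the modification cannot be avoided.

\begin{theoremB}
Let $G={\rm GL}_2(\C)$, $V=\C^2\otimes\det$, and $X=X(G,V)$.
\begin{enumerate}
\item $\HW(X)$ differs from $\WH(X)$ and is not flat over $\h^\ast/W$. Its coordinate ring is not closed under the Poisson bracket induced from $X$.
\item $\sM_C(G^\vee,V)$ is not isomorphic, even as a variety, to $\HW(X')$ for any strongly $W$-invariant hypertoric variety $X'$.
\end{enumerate}
\end{theoremB}

The proof of Theorem A has one tool. After base change to $\h^\ast$, a function on $M(X)$ is a Laurent polynomial on $T$ whose coefficients are rational functions on $\h^\ast$. We order the characters of $T$ by their distance from a generic point near the origin. A quadratic equation along each hyperplane of $\sA$ tells us which leading terms can occur, and divided differences along a line segment produce each of them. The resulting basis gives flatness and finite generation. The Schubert cells of the affine Grassmannian give a basis with the same leading terms for the Coulomb branch, and this forces the two rings to be equal. We do not need to compute any Coulomb branch of semisimple rank one, to reduce to Levi subgroups, or to use the universal centraliser. No result of \cite{BF} is used.

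\vspace{3mm}

\textbf{Earlier work.}
The closest work is that of Webster \cite{Web2}. He showed that $\HW(X(G,V))$ can differ from the Coulomb branch even when $N=0$ \cite[\S3.3]{Web2}, and that for $N=0$ the two agree over the generic and subgeneric locus \cite[Prop.~3.18]{Web2}. The discovery that the theorem of \cite{BF} needs correcting is therefore his. Theorem B also excludes every other choice of hypertoric variety. For the varieties $X(G,V)$, the substance of Theorem A can be obtained by combining Webster's comparison with the results of \cite{BFN} and Bellamy \cite{Bell}. What we add is a direct proof, which also covers part (1) for arbitrary $X$, where there is no gauge theory to appeal to.

Several of our ingredients are borrowed. The principle that a Coulomb branch is determined in codimension one is \cite[Theorem 5.26]{BFN}, and our proof of finite generation adapts \cite[Prop.~6.8]{BFN}. The construction along a segment is a commutative version of the paths in Webster's extended category \cite{Web1}; for $d=0$ it goes back to Kostant and Kumar \cite{KK}. The auxiliary mass parameter is taken from Teleman \cite{Tel}. Klyuev \cite{Kl} compares leading terms to describe a quantised Coulomb branch with generic masses as an intersection like \eqref{N} below. The functor in \S\ref{eths} was studied by Knop \cite{Knop}, and its relation to divided differences by Gannon and Ginzburg \cite{GG} and by Webster \cite{Web2}. Deducing that the singularities are symplectic from a birational morphism to $X/W$ is Bellamy's idea \cite{Bell}. The local equations in \S\ref{htv} and the passage to ${\rm Spin}^c$ have their origin in \cite{BF}.

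\vspace{3mm}

\textbf{Plan of the paper.}
Sections \ref{eths} and \ref{htv} describe the coordinate rings involved and compute the Hilbert scheme over $U$. In \S\ref{main} we construct the basis and prove Theorem A(1). Theorem A(2) is proved in \S\ref{Coul}, and Theorem B in \S\ref{examples}.

\begin{remark}
We use the following notation throughout: $\Lambda$ is the character lattice of $T$, $S=\C[\h^\ast]$, $J=S^W$, and $K$ is the fraction field of $S$. Cocharacters are viewed as linear elements of $S$. Reflection hyperplanes are called {\em mirrors}. For each mirror we fix a primitive cocharacter $\beta$ vanishing on it. The set of these is $R$, their product is $\Delta$, and $\delta=\Delta^2\in J$. Finally, $r_+=\max(r,0)$.
\end{remark}

\section{Equivariant transverse Hilbert schemes\label{eths}}

Let $X=\Spec A$ be an affine $W$-variety with a dominant equivariant morphism $\mu:X\to\h^\ast$. A subscheme mapping isomorphically onto a fibre of $\h^\ast\to\h^\ast/W$ is a section of $\mu$ over that fibre. Thus the points of $\WH(X)$ with values in a $J$-algebra $C$ are the $W$-equivariant $S$-algebra homomorphisms
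\begin{equation}\label{functor}
A\longrightarrow S\otimes_J C .
\end{equation}
By Chevalley's theorem $S$ has a $J$-basis $(p_k)$. Since $W$ acts freely where $\delta\neq0$, Galois descent gives $A[\delta^{-1}]=S\otimes_J A[\delta^{-1}]^W$. Each $f\in A$ is therefore uniquely of the form $\sum p_kf_k$ with $f_k\in A[\delta^{-1}]^W$.

\begin{lemma}\label{ring}
The schemes $\WH(X)$ and $\HW(X)$ are affine, and they agree with $X/W$ where $\delta\ne0$. The ring $H=\C[\HW(X)]$ is the $J$-subalgebra of $A[\delta^{-1}]^W$ generated by the $f_k$, where $f$ runs over a set of generators of the $S$-algebra $A$. In particular $A\subset SH=S\otimes_JH$ and $A^W\subset H$.
\end{lemma}
\begin{proof}
A homomorphism \eqref{functor} is given by the coordinates, in the basis $(p_k)$, of the images of the generators. The relations in $A$ and equivariance are polynomial equations in these coordinates. Hence $\WH(X)$ is affine, and these coordinates generate its ring over $J$. If $\delta$ is invertible in $C$, descent identifies \eqref{functor} with a $J$-algebra homomorphism $A[\delta^{-1}]^W\to C$, and the coordinates with the images of the $f_k$. The open set $\delta\neq0$ is the locus of free orbits, so $H$ is the image of $\C[\WH(X)]$ in $A[\delta^{-1}]^W$.
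\end{proof}

\begin{lemma}\label{local}
Let $W'\subset W$ be trivial or generated by one reflection. Let $\Omega\subset\h^\ast$ be a $W'$-invariant affine open set whose points have stabilisers contained in $W'$. Then $\Omega/W'\to\h^\ast/W$ is \'etale, and the pullback of $\WH(X)$ along it is $W'\text{-}\Hilb_\mu(\mu^{-1}(\Omega))$.
\end{lemma}
\begin{proof}
At the images of $z\in\Omega$, both quotients have the same completed local ring, namely the invariants of the stabiliser of $z$. This gives the first claim. The morphism $W\times_{W'}\Omega\to\h^\ast\times_{\h^\ast/W}\Omega/W'$, $[w,z]\mapsto(wz,[z])$, is bijective, and both sides are \'etale over $\h^\ast$, so it is an isomorphism. After any base change, $W$-equivariant sections of $\mu$ over $W\times_{W'}\Omega$ are the same as $W'$-equivariant sections over $\Omega$.
\end{proof}

\section{Hypertoric varieties\label{htv}}

From now on $X$ is a strongly $W$-invariant hypertoric variety. Put $h_i=\alpha_i-\lambda_i\in S$. By definition, $X$ is the affine quotient by $(\C^\ast)^d$ of the subvariety $\{u_iv_i=h_i,\ i=1,\dots,d\}$ of $\C^{2d}\times T\times\h^\ast$. Write $t^\xi$ for the function on $T$ given by $\xi\in\Lambda$. The invariant functions have an $S$-basis consisting of the monomials $t^\xi\prod_i u_i^{\langle\alpha_i,-\xi\rangle_+}v_i^{\langle\alpha_i,\xi\rangle_+}$. Restricting them to the slice $u_1=\dots=u_d=1$, we obtain
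\begin{equation}\label{A}
A=\C[X]=\bigoplus_{\xi\in\Lambda}Sx_\xi\subset S[\Lambda],\qquad x_\xi=t^\xi\prod_{i=1}^d h_i^{\langle\alpha_i,\xi\rangle_+}.
\end{equation}
The group $W$ acts diagonally on $S[\Lambda]$, and $w(x_\xi)=x_{w\xi}$. If $(t_j)$ and $(z_j)$ are dual bases of characters and cocharacters, the symplectic form is
\[
\omega=\sum_{j=1}^n dz_j\wedge d\log t_j .
\]
It is $W$-invariant, so it is also a rational form on any variety birational to $X/W$.

\begin{lemma}\label{regular}
If $Y$ is a smooth variety with a birational morphism to $X/W$, then $\omega$ is regular on $Y$.
\end{lemma}
\begin{proof}
Let $Y'$ be the normalisation of $Y$ in $\C(X)$. It maps to $X$, because $A$ is integral over $A^W$. A form with a pole along a divisor of $Y$ still has a pole after pullback to the finite cover $Y'$. It is therefore enough to show that $\omega$ is regular at the generic point of each prime divisor $E\subset Y'$.

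Let $v$ be the valuation of $E$ and $\pi$ a uniformiser. Define a cocharacter $\kappa$ by $\langle\kappa,\xi\rangle=v(t^\xi)$. Writing each $t_j$ as a unit times a power of $\pi$, we see that $\omega-d\kappa\wedge d\log\pi$ is regular. Let $I=\{i;\ v(h_i)>0\}$. If $\langle\alpha_i,\xi\rangle=0$ for all $i\in I$, then $0\le v(x_{\pm\xi})=\pm\langle\kappa,\xi\rangle$. Hence $\kappa$ is a linear combination of the $\alpha_i$ with $i\in I$, and these functions are constant on $E$. Thus $\kappa=\text{const}+\pi g$ with $g$ regular, and $d\kappa\wedge d\log\pi=dg\wedge d\pi$ is regular too.
\end{proof}

\subsection{Local models}
If $\sA$ is empty, then $W$ is trivial and all the schemes under discussion are $T^\ast T$. We assume that this is not the case.

Fix $L\in\sA$. Let $\Omega_L=\Spec S_L$ be the complement of the other members of $\sA$. Put $W_L=\{1,s\}$ if $L$ is the mirror of a reflection $s$, and $W_L=\{1\}$ otherwise, and let $J_L=S_L^{W_L}$. Stabilisers in $W$ are generated by reflections, so Lemma \ref{local} applies to $(W_L,\Omega_L)$. The schemes $\Spec J_L$ form an \'etale cover of $U$.

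Let $\beta$ be a primitive cocharacter normal to $L$, and $\Lambda_L\subset\Lambda$ its kernel. Choose $\varpi_\pm\in\Lambda$ with $\langle\beta,\varpi_\pm\rangle=\pm1$, taking $\varpi_-=s\varpi_+$ if $L$ is a mirror. Set $x=x_{\varpi_+}$ and $y=x_{\varpi_-}$. Every $h_i$ which does not vanish on $L$ is a unit in $S_L$. Hence, for $\kappa\in\Lambda_L$ and $j\ge0$,
\begin{equation}\label{units}
x_{\kappa+j\varpi_+}\in S_L^\times\, t^\kappa x^j,\qquad x_{\kappa+j\varpi_-}\in S_L^\times\, t^\kappa y^j .
\end{equation}
It follows that
\begin{equation}\label{xyq}
S_LA=S_L[\Lambda_L][x,y]/(xy-q),
\end{equation}
where $q\in J_L[\Lambda_L]$ is a unit of $S_L[\Lambda_L]$ times a power of the equation of $L$.

\begin{proposition}\label{model}
Let $Y_L$ be the pullback of $\WH(X)$ to $\Spec J_L$. If $L$ is not a mirror, then $\C[Y_L]$ is the ring \eqref{xyq}. If $L$ is a mirror, then
\begin{equation}\label{abq}
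\C[Y_L]=J_L[\Lambda_L][a,b]/(a^2-\beta^2b^2-q),\qquad x=a+\beta b,\quad y=a-\beta b .
\end{equation}
In both cases $Y_L$ is normal and flat over $J_L$, and $\omega^n$ has neither zeros nor poles on its regular locus.
\end{proposition}
\begin{proof}
The first statement is Lemma \ref{local} for trivial $W'$. If $L$ is a mirror, then $S_L\otimes_{J_L}C=C\oplus\beta C$, while $s$ fixes $\Lambda_L$ and interchanges $x$ and $y$. An equivariant homomorphism from \eqref{xyq} to $C\oplus\beta C$ therefore sends the $t^\kappa$ into $C$, and $x,y$ to $a\pm\beta b$ with $a,b\in C$. The only condition is $xy=q$, and this gives \eqref{abq}.

Both rings are free over $J_L$, and both define hypersurfaces in smooth varieties. The singular points of the first satisfy $x=y=q=0$. With $\gamma=\beta^2$, those of the second satisfy $a=\gamma=b^2+\partial q/\partial\gamma=0$. These loci have codimension at least $2$, so $Y_L$ is normal.

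Up to a constant, $\omega^n=\rho\wedge d\beta\wedge dx/x$, where $\rho$ is an invariant volume form on the product of $L$ and $\Spec\C[\Lambda_L]$. In the first case this is the Poincar\'e residue form of the hypersurface. In the second case, modulo differentials of elements of $S_L[\Lambda_L]$, we have $a\,da=\beta^2b\,db$, and hence $dx/x=\beta\,db/a$. So $\omega^n$ is a constant multiple of $\rho\wedge d\gamma\wedge db/a$, which is again the residue form. A residue form trivialises the canonical bundle of the regular locus.
\end{proof}

\begin{corollary}\label{overU}
$\HW(X)=\WH(X)$ over $U$.
\end{corollary}
\begin{proof}
By flatness, $\delta$ is not a zero divisor on any $Y_L$.
\end{proof}

\section{Completed $W$-Hilbert schemes of strongly invariant hypertoric varieties\label{main}}

Write $\bar H=\C[M(X)]$ and $B=S\bar H=S\otimes_J\bar H\subset K[\Lambda]$, so that $\bar H=B^W$. For the reflection $s$ with normal $\beta\in R$, let
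\[
\partial_\beta f=\frac{f-s(f)}{\beta},\qquad f\in K[\Lambda].
\]
This operator preserves $S$ and is linear over $K[\Lambda]^W$, so it preserves $B$. The preimage of $U$ in $\h^\ast$ is the union of the $\Omega_L$. Flat base change and Proposition \ref{model} therefore give
\begin{equation}\label{B}
B=\bigcap_{L\in\sA}B_L,\qquad B_L=S_LH=\begin{cases}(S_LA)[\partial_\beta x]&\text{if $L$ is a mirror,}\\ S_LA&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Triangular bases}
Fix a rational $W$-invariant scalar product on $\Lambda_\R=\Lambda\otimes\R$. A {\em wall} is an affine hyperplane $\langle\beta,\cdot\rangle=k$ in $\Lambda_\R$, where $\beta\in R$ and $k\in\Z$. Call $\epsilon\in\Lambda_\R$ {\em admissible} if it lies on no rational affine hyperplane, and its pairings with all $\alpha_i$ and all $\beta\in R$ have absolute value less than $\frac12$.

Fix an admissible $\epsilon$. The distances $|\xi-\epsilon|$, $\xi\in\Lambda$, are distinct, and we order $\Lambda$ by them. Each element has finitely many predecessors. The {\em leading term} of a nonzero element $\sum c_\xi t^\xi$ of $K[\Lambda]$ is the nonzero term with the largest $\xi$. Let $n_\beta(\xi)$ be the number of integers strictly between $\langle\beta,\epsilon\rangle$ and $\langle\beta,\xi\rangle$, and put
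\[
\Delta_\xi=\prod_{\beta\in R}\beta^{n_\beta(\xi)}.
\]
Thus $\Delta_\xi$ has one factor for each wall strictly separating $\xi$ from $\epsilon$.

\begin{definition}
A family $(f_\xi)_{\xi\in\Lambda}$ in $K[\Lambda]$ is {\em triangular} if the leading term of $f_\xi$ is $x_\xi/\Delta_\xi$ for every $\xi$.
\end{definition}

A triangular family in a module over $S$ or $S_L$ is a basis if and only if the leading term of every nonzero element of the module is a multiple of some $x_\xi/\Delta_\xi$. This follows by induction on the order. In particular, if a module has a triangular basis, then every triangular family in it is a basis.

\begin{lemma}\label{localbasis}
Each $B_L$ has a triangular basis over $S_L$.
\end{lemma}
\begin{proof}
If $L$ is not a mirror, the $\Delta_\xi$ are units in $S_L$, and we take $x_\xi/\Delta_\xi$.

Let $L$ be a mirror. The claim does not depend on the sign of $\beta$, so assume $\langle\beta,\epsilon\rangle<0$. The ring $B_L$ is generated over $S_L[\Lambda_L]$ by $y$ and $b=(x-y)/2\beta$, and $y^2+2\beta by=q$. Hence it is spanned over $S_L$ by the elements $t^\kappa b^j$ and $t^\kappa yb^j$, with $\kappa\in\Lambda_L$ and $j\geq0$. The exponents occurring in any one of these lie on a line orthogonal to $L$. The values of $\beta$ on them are $j,j-2,\dots,-j$ in the first case and $j-1,j-3,\dots,-j-1$ in the second. Up to constants, the leading terms are therefore $t^\kappa x^j/\beta^j$ and $t^\kappa y^{j+1}/\beta^j$.

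Now $n_\beta(\xi)=j$ when $\langle\beta,\xi\rangle$ equals $j$ or $-j-1$. By \eqref{units}, these leading terms are unit multiples of the $x_\xi/\Delta_\xi$, and each $\xi$ occurs once.
\end{proof}

The following criterion will be applied twice: to prove flatness, and to recognise the Coulomb branch.

\begin{lemma}\label{recognition}
Let $B'\subset K[\Lambda]$ be a ring which contains $A$, is preserved by every $\partial_\beta$, and has a triangular basis over $S$. Then $S_LB'=B_L$ for all $L\in\sA$, and $B'=B$.
\end{lemma}
\begin{proof}
By \eqref{B}, $B_L\subset S_LB'$. Both modules have triangular bases over $S_L$, so they are equal. Since $B'$ is free and $\bigcap_L S_L=S$, we get $B'=\bigcap_LS_LB'=B$.
\end{proof}

\subsection{Flatness}
\begin{proposition}\label{basis}
The $S$-module $B$ has a triangular basis $(f_\xi)$ such that the exponents of $f_\xi$ lie in $\epsilon+\conv\bigl(W(\xi-\epsilon)\bigr)$. Moreover $S_LB=B_L$ for all $L\in\sA$.
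\end{proposition}
\begin{proof}
Let $P$ be the ring $B$ in the case $d=0$, that is, for $X=T^\ast T$. It contains $S[\Lambda]$ and is preserved by the $\partial_\beta$. By Lemma \ref{localbasis} and the equality $\bigcap_LS_L=S$, the leading term of a nonzero element of $P$ lies in $S\,t^\xi/\Delta_\xi$ for some $\xi$.

Let $m$ be a new $W$-invariant variable, and write $[r]=\lfloor r+\frac12\rfloor$. For $v,\eta\in\Lambda_\R$ define
\begin{equation}\label{N}
e(v)=\prod_{i=1}^d(h_i+m)^{[\langle\alpha_i,v\rangle]_+},\qquad
N_\eta=P[m]\cap\bigoplus_{\zeta\in\Lambda}S[m,\Delta^{-1}]\,e(\zeta-\eta)\,t^\zeta .
\end{equation}
Strong invariance gives $w(e(v))=e(wv)$ for $w\in W$. We need two properties of the modules $N_\eta$.

\smallskip

(a) {\em Suppose that $\eta$ lies on a wall with normal $\beta$. Let $\sigma$ be the reflection in this wall and $s$ its linear part. Then $N_\eta$ is preserved by the operator}
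\[
D(c\,t^\zeta)=\bigl(c\,t^\zeta-s(c)\,t^{\sigma\zeta}\bigr)/\beta,\qquad c\in K[m].
\]
Indeed, since $\beta$ is primitive, the wall contains some $\zeta_0\in\Lambda$. Then $D=t^{\zeta_0}\partial_\beta t^{-\zeta_0}$, so $D$ preserves $P[m]$. It preserves the direct sum in \eqref{N} because $s(e(\zeta-\eta))=e(\sigma\zeta-\eta)$.

\smallskip

(b) {\em Suppose that $\eta$ lies on the segment from $\xi\in\Lambda$ to $\eta'$. Then $g=e(\xi-\eta')/e(\xi-\eta)$ belongs to $S[m]$, and $gN_\eta\subset N_{\eta'}$.}

To see this, fix $i$ and put $p=[\langle\alpha_i,\xi-\eta\rangle]$ and $p'=[\langle\alpha_i,\xi-\eta'\rangle]$. Either $0\le p\le p'$ or $p'\le p\le0$. In both cases $p'_+\geq p_+$, and
\[
p'_+-p_++(k+p)_+\ge(k+p')_+\quad\text{for all }k\in\Z .
\]
Taking $k=\langle\alpha_i,\zeta-\xi\rangle$ shows that $e(\zeta-\eta')$ divides $g\,e(\zeta-\eta)$.

\smallskip

Now fix $\xi\in\Lambda$ and move along the segment from $\eta_0=\xi$ to $\eta_{r+1}=\epsilon$. Let $\eta_1,\dots,\eta_r$ be the successive interior points at which it meets a wall. Each of them lies on only one wall. Otherwise $\epsilon$ would lie in the affine span of $\xi$ and an intersection of two walls, which is a proper rational subspace. Let $\sigma_j$ and $D_j$ be attached to $\eta_j$ as in (a), and put $g_j=e(\xi-\eta_j)/e(\xi-\eta_{j-1})$. Since $t^\xi\in N_\xi$, properties (a) and (b) give
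\begin{equation}\label{formula}
\tilde f_\xi=g_{r+1}D_r\,g_r\cdots D_1\,g_1\,t^\xi\in N_\epsilon .
\end{equation}
We also have $e(\zeta-\epsilon)=e(\zeta)$ for $\zeta\in\Lambda$, so $N_\epsilon=N_0$.

Next we find the leading term of $\tilde f_\xi$. The polytopes $Q_j=\eta_j+\conv\bigl(W(\xi-\eta_j)\bigr)$ are dilates of $Q_{r+1}$ about the vertex $\xi$, so $Q_{j-1}\subset Q_j$. Moreover $\sigma_jQ_j=Q_j$. By induction, after $D_j$ has been applied, all exponents lie in $Q_j$. The points $\xi$ and $\eta_{j-1}$ lie strictly on the same side of the $j$-th wall. Hence $|\sigma_j\xi-\eta_{j-1}|>|\xi-\eta_{j-1}|$, and so $\sigma_j\xi\notin Q_{j-1}$. Thus $D_j$ simply divides the coefficient of $t^\xi$ by the normal of that wall. It follows that the exponents of $\tilde f_\xi$ lie in $Q_{r+1}$, and that its leading term is $e(\xi)t^\xi/\Delta_\xi$.

Conversely, let $c\,t^\xi$ be the leading term of an element of $N_0$. Then $\Delta_\xi c$ lies in $S[m]$ and in $S[m,\Delta^{-1}]\,e(\xi)$. As $e(\xi)$ is monic in $m$, it divides $\Delta_\xi c$ in $S[m]$. By induction on the order, the $\tilde f_\xi$ form an $S[m]$-basis of $N_0$.

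Finally, $N_0$ is a ring containing $S$ and all $e(\zeta)t^\zeta$, and by (a) it is preserved by the $\partial_\beta$. Setting $m=0$ maps it onto a ring $B'$ which contains $A$ and is preserved by the $\partial_\beta$. This ring is spanned by the triangular family $f_\xi=\tilde f_\xi|_{m=0}$. Lemma \ref{recognition} completes the proof.
\end{proof}

\subsection{Finite generation}
\begin{proposition}\label{fingen}
The algebras $B$ and $\bar H$ are finitely generated.
\end{proposition}
\begin{proof}
The hyperplanes $\alpha_i=0$ and $\beta=0$ divide $\Lambda_\R$ into finitely many relatively open rational cones $F$. By Gordan's lemma the monoid $\bar F\cap\Lambda$ is finitely generated, and hence so is its ideal $F\cap\Lambda$. Every $\xi\in F\cap\Lambda$ can therefore be written as $\xi_0+\nu_1+\dots+\nu_k$, where $\xi_0\in F$ and $\nu_j\in\bar F$ are taken from a fixed finite subset of $\Lambda$.

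For each $\nu$ in this finite set, choose an admissible $\epsilon'$ such that $-\epsilon'$ and $\nu$ lie in a common closed Weyl chamber. Take it so small that all lattice points of $\epsilon'+\conv(W(\nu-\epsilon'))$ belong to $\conv(W\nu)$. Proposition \ref{basis}, applied to $\epsilon'$, gives an element $\phi_\nu\in B$ with exponents in $\conv(W\nu)$, whose term with exponent $\nu$ is $x_\nu/\prod_{\beta}\beta^{|\langle\beta,\nu\rangle|}$.

Consider $f_{\xi_0}\phi_{\nu_1}\cdots\phi_{\nu_k}$. The vector $\nu_0=\xi_0-\epsilon$ lies in an open Weyl chamber whose closure contains $\nu_1,\dots,\nu_k$. Each term in the expansion of the product has exponent $\epsilon+\sum_{j\geq0}\nu'_j$ with $\nu_j'\in\conv(W\nu_j)$. Since the $\nu_j$ lie in one closed chamber, $(\nu'_i,\nu'_j)\le(\nu_i,\nu_j)$ for all $i,j$. Hence $|\sum\nu_j'|\le|\xi-\epsilon|$. If equality holds, then $|\nu_0'|=|\nu_0|$, and so $\nu_0'=\nu_0$, as both lie in $\Lambda-\epsilon$. Then $(\nu_0,\nu_j')=(\nu_0,\nu_j)$ forces $\nu_j'=\nu_j$, because $\nu_0$ is regular.

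The leading term of the product is thus the product of the terms with exponents $\xi_0,\nu_1,\dots,\nu_k$. Since $\xi_0\in F$ and $\nu_j\in\bar F$,
\[
x_{\xi_0}x_{\nu_1}\cdots x_{\nu_k}=x_\xi,\qquad n_\beta(\xi_0)+\sum_{j=1}^k|\langle\beta,\nu_j\rangle|=n_\beta(\xi).
\]
So the products, one for each $\xi$, form a triangular family, and hence a basis of $B$. Therefore $B$ is finitely generated, and so is $\bar H=B^W$.
\end{proof}

\subsection{Normality and symplectic structure}
\begin{proof}[Proof of Theorem {\rm A(1)}]
By Proposition \ref{fingen}, $M(X)$ is an affine variety. By Proposition \ref{basis}, $S\otimes_J\bar H$ is free over $S$, so $\bar H$ is faithfully flat over $J$. The equalities $S_L\bar H=S_LH$ show that $M(X)\to\HW(X)$ is an isomorphism over $U$, and Corollary \ref{overU} identifies both with $\WH(X)$ there.

The variety $\bar\mu^{-1}(U)$ is normal by Proposition \ref{model}, so its ring of functions $\bar H$ is integrally closed. The inclusion $A^W\subset\bar H$ defines a birational morphism $M(X)\to X/W$. By Lemma \ref{regular}, the closed form $\omega$ is regular on the regular locus of $M(X)$ and on every resolution. By Proposition \ref{model}, $\omega^n$ does not vanish at regular points over $U$. The complement of $\bar\mu^{-1}(U)$ in $M(X)$ has codimension at least $2$ by flatness, so $\omega^n$ vanishes at no regular point. Thus $M(X)$ is symplectic.

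If $H$ is flat over $J$, then flat base change gives $\bar H=H\otimes_J\Gamma(U,\sO)=H$. The converse holds because $\bar H$ is flat.
\end{proof}

\section{Coulomb branches as completed $W$-Hilbert schemes\label{Coul}}

Let $G$ be a connected reductive group with maximal torus $T$, let $V$ be a representation of $G^\vee$, and let $X=X(G,V)$. Here $S=H^\ast_{T^\vee}({\rm pt})$, and $\Lambda$ is the set of $T^\vee$-fixed points of the affine Grassmannian ${\rm Gr}$ of $G^\vee$. The Coulomb branch is the spectrum of the convolution algebra $\sC=H_\ast^{G^\vee_\sO}(\sR)$. The space $\sR$ maps to ${\rm Gr}$ and is a vector bundle over each $G^\vee_\sO$-orbit, and its Borel--Moore homology is defined through finite-dimensional approximations \cite[\S2]{BFN}. We use the following basic properties of this construction.
\begin{itemize}
\item[(i)] $H_\ast^{T^\vee_\sO}(\sR)=S\otimes_J\sC$, with $W$ acting on the first factor \cite[Lemma 5.3]{BFN}.
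\item[(ii)] The algebra attached to $(T^\vee,V)$ is $A$, with $x_\xi$ the fundamental class of the fibre of $\sR$ over $\xi$, and with the Poisson bracket\footnote{The overall sign of the bracket is immaterial, since $x_\xi\mapsto x_{-\xi}$ is a $W$-equivariant automorphism of $X$ over $\h^\ast$ which takes $\omega$ to $-\omega$.} of $\omega$ \cite[Theorem 4.1 and \S4(ii)]{BFN}.
\item[(iii)] The pushforward $\iota_\ast:A\to H_\ast^{T^\vee_\sO}(\sR)$, which is $S$-linear and $W$-equivariant, restricts to a homomorphism of Poisson algebras $A^W\to\sC$ \cite[Lemma 5.10]{BFN}.
\item[(iv)] If $1\to G^\vee\to\tilde G^\vee\to(\C^\ast)^N\to1$ is exact and $V$ extends to $\tilde G^\vee$, then $\sM_C(G^\vee,V)$ is the Hamiltonian reduction of $\sM_C(\tilde G^\vee,V)$ by the dual torus $(\C^\ast)^N$ \cite[Prop.~3.18]{BFN}.
\end{itemize}

\begin{theorem}\label{C=M}
If the coroots of $G$ are primitive cocharacters, then $\sM_C(G^\vee,V)\simeq M(X(G,V))$ as Poisson varieties over $\h^\ast/W$.
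\end{theorem}
\begin{proof}
The roots of $G^\vee$ are now the $\pm\beta$ with $\beta\in R$, so our walls are its affine root hyperplanes. Take the Iwahori subgroup corresponding to the alcove which contains $\epsilon$, and let $C_\xi\subset{\rm Gr}$ be its orbit through $\xi$. By the Bruhat decomposition these orbits partition ${\rm Gr}$. Each $C_\xi$ is an affine space on which $T^\vee$ acts linearly, with one weight $\pm\beta$ for each wall strictly separating $\xi$ from $\epsilon$. The closure order is generated by reflections in such walls, and these move $\xi$ closer to $\epsilon$. Hence the sets $\bigcup_{\zeta\le\xi}C_\zeta$ are closed.

Since $\sR$ is a vector bundle over $C_\xi$, the equivariant homology of $\sR|_{C_\xi}$ is even, and it is freely generated over $S$ by the fundamental class $c_\xi$. The long exact sequences of the above closed sets therefore break into short ones. They give a filtration of $H_\ast^{T^\vee_\sO}(\sR)$ with successive quotients $Sc_\xi$. The class $\iota_\ast x_\xi$ lies in the step indexed by $\xi$. Its image in the quotient is $\pm\Delta_\xi c_\xi$, because the class of the origin in a representation is the product of the weights times the fundamental class.

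Consequently $\iota_\ast$ extends to a $W$-equivariant $K$-linear isomorphism $K[\Lambda]\to K\otimes_J\sC$. It is multiplicative by (iii), as $A^W$ spans $K[\Lambda]$ over $K$. Its inverse identifies $S\otimes_J\sC$ with a ring $B'\supset A$, in which lifts of the classes $\pm c_\xi$ form a triangular basis. By (i), $B'$ is preserved by the $\partial_\beta$. Lemma \ref{recognition} gives $B'=B$, and so $\sC=B^W=\bar H$. The two Poisson brackets agree on $A^W$, and hence on its fraction field.
\end{proof}

\begin{proof}[Proof of Theorem {\rm A(2)}]
A coroot of $G$ is primitive unless it belongs to a direct factor ${\rm SO}_{2k+1}(\C)$ \cite[Prop.~3.2]{JMO}. The group ${\rm Spin}^c_{2k+1}(\C)={\rm Spin}_{2k+1}(\C)\times_{\Z_2}\C^\ast$ has simply connected derived group, so its coroots are primitive. Hence Theorem \ref{C=M} applies to $\tilde G$.

The dual of ${\rm Spin}^c_{2k+1}(\C)$ is ${\rm Sp}_{2k}(\C)\times_{\Z_2}\C^\ast$. Thus $\tilde G^\vee=G^\vee\times_{\Z_2^N}(\C^\ast)^N$ is an extension as in (iv). On each irreducible summand of $V$, let the $j$-th factor $\C^\ast$ act with weight $0$ if the $j$-th factor $\Z_2$ acts trivially, and with weight $1$ otherwise. This extends $V$ to $\tilde G^\vee$, and (iv) finishes the proof.
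\end{proof}

\section{Examples: the completion is necessary\label{examples}}

In this section $n=2$ and $W=\{1,s\}$. The fibre of $\h^\ast\to\h^\ast/W$ over $0$ is $\Spec\C[\beta]/(\beta^2)$. A point of $\WH(X)$ over $0$ is therefore an $s$-fixed point of $\mu^{-1}(0)$ together with an anti-invariant tangent vector on which $d\beta=1$. Flatness can already fail when $X$ is smooth.

\begin{example}
The variety $X({\rm GL}_2(\C),\det)$ is $\C^3\times\C^\ast$, with coordinates $x=x_{(1,0)}$, $y=x_{(-1,0)}$, $\beta$, and $t=t^{(1,-1)}$. The moment map is $(xy,\beta)$, and $s(x,y,\beta,t)=(x/t,yt,-\beta,1/t)$. At the fixed point $(0,0,0,-1)$, $s$ acts on the tangent space as $-1$. The tangent vectors there with $d\beta=1$ form a $3$-dimensional family over $0$. Linearising the action shows that each is a limit of free orbits. Since the generic fibre of $\bar\mu$ has dimension $2$, $\HW(X)$ is not flat.
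\end{example}

\begin{remark}
The step which fails in the flatness argument of \cite{BF} is the fibre product description in Proposition 6.5 there. For trivial $W$, $d=n=1$, and $\alpha_1=1$, it would identify $\C^2\times\C^\ast\times\h$ with the singular variety $\{xy=uv\}\times\h$.
\end{remark}

\subsection{The representation $\C^2\otimes\det$}
We begin with $\tilde X=\C^4$, whose character lattice is $\Z^2$ and whose cocharacters $\alpha_i=u_iv_i$, $i=1,2$, are the standard ones. The reflection $s$ interchanges the indices. Write $\alpha_{1,2}=\tau\pm\theta$ and $\gamma=\theta^2$, so that $J=\C[\tau,\gamma]$. An equivariant section \eqref{functor} is given by
\[
u_{1,2}=a\pm\theta b,\quad v_{1,2}=a'\pm\theta b',\qquad\text{where}\quad ab'+a'b=1,\quad\tau=aa'+\gamma bb'.
\]
Hence $\WH(\tilde X)=\HW(\tilde X)={\rm SL}_2(\C)\times\C$. Here $U$ is the complement of $0$, and the fibre $\{\gamma=aa'=0\}$ over $0$ has codimension $2$. So this variety is also $M(\tilde X)$.

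The weights of $V=\C^2\otimes\det$ are $(2,1)$ and $(1,2)$. They identify $\Lambda$ with $\{\xi\in\Z^2;\ \xi_1+\xi_2\in3\Z\}$. Thus $X=X({\rm GL}_2(\C),V)$ is $\tilde X/\Z_3$, where $\Z_3$ acts with weight $1$ on the $u_i$ and $-1$ on the $v_i$. The cocharacter $\beta=2\theta$ takes the value $1$ on the vector $(2,1)$ of the sublattice. We may use this vector as $\varpi_+$ for both $X$ and $\tilde X$, and then \eqref{B} gives $B_L(X)=B_L(\tilde X)^{\Z_3}$ for every $L$. Together with Theorem \ref{C=M}, this yields
\begin{equation}\label{lens}
\sM_C({\rm GL}_2(\C),V)\simeq M(X)=M(\tilde X)/\Z_3\simeq\bigl({\rm SL}_2(\C)/\Z_3\bigr)\times\C .
\end{equation}

\begin{proof}[Proof of Theorem {\rm B(1)}]
The ring $A=\C[X]$ is minimally generated by the four products $u_iv_j$, the four cubic monomials in the $u_i$, and the four cubic monomials in the $v_i$. The reflection permutes these twelve generators freely. The anti-invariant part of the tangent space at the origin therefore has dimension $6$. So $\WH(X)$ contains a $5$-dimensional affine space, whereas $\dim\HW(X)=4$.

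Give $u_i$ and $v_i$ degree $1$. Then $\theta$ has degree $2$, $a$ and $a'$ have degree $1$, and $b$ and $b'$ have degree $-1$. By Lemma \ref{ring}, $H$ is generated over $J$ by $f+s(f)$ and $(f-s(f))/\theta$, where $f$ runs over the twelve generators. Hence $H$ has no nonzero elements of negative degree. But $bb'\in\bar H$ has degree $-2$. Thus $H\ne\bar H$, and $H$ is not flat, by Theorem A(1).

The functions $a,\theta b,a',\theta b'$ are linear coordinates on $\C^4$, and $\theta=a\cdot\theta b'+a'\cdot\theta b$. After rescaling the bracket, the only nonzero brackets among these coordinates are $\{a,a'\}=\{\theta b,\theta b'\}=1$. It follows that $\{a,b\}=-b^2$, $\{a,b'\}=-bb'$, and $\{b,b'\}=0$. The functions $\theta ab'$ and $\theta a^2b$ are anti-invariant elements of $A$, so $ab'$ and $a^2b$ belong to $H$. Their bracket $\{ab',a^2b\}=a^2b^2b'$ has degree $-1$, so it does not.
\end{proof}

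\begin{proof}[Proof of Theorem {\rm B(2)}]
Suppose that $Y=\HW(X')$ is isomorphic to \eqref{lens}. Then $Y$ is smooth of dimension $4$, its units are constant, and its class group is finite. It is homotopy equivalent to the lens space $S^3/\Z_3$, so $\pi_1(Y)\neq1$ and $H_3(Y;\Q)\neq0$. From here on the notation of \S\ref{htv} refers to $X'$.

We first determine $\sA$. It consists of the mirror and of $r$ further $W$-orbits of lines. One of these lines crosses the mirror, since otherwise a nonzero invariant character $\nu$ would give a nonconstant unit $t^\nu\in A^W\subset H$. Let $Y^\circ$ be the part of $Y$ over the complement of all the lines. Its units, modulo constants, embed in $(\Lambda\oplus\Z^{\sA})^W$, which has rank $r+2$. Since the class group is finite, $Y\setminus Y^\circ$ contains at most $r+2$ prime divisors.

By Proposition \ref{model}, at least one of them dominates the image of the mirror. Two of them, given by $x=0$ and $y=0$, dominate the image of each other line $L$. (If $s$ preserves such an $L$, it fixes the normal of $L$, and so it does not interchange these two divisors.) Hence $2r+1\le r+2$. It follows that $r=1$, and that no divisor lies over a single point of one of the lines. After a translation along the mirror, all lines pass through $0$, so all $\lambda_i$ vanish and $\dim\bar\mu^{-1}(0)\le2$.

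We now grade $H$ so that it has no negative part and its degree zero part $H_0$ has dimension at most $2$. Let $\tau$ be a nonzero invariant cocharacter. Put $\deg\tau=2$. Put $\deg\beta=0$ if the orbit of lines is the single line $\tau=0$, and $\deg\beta=2$ if it consists of two lines. In both cases the $\alpha_i$ are homogeneous, and
\[
\deg x_\xi=\tfrac12\sum_i\deg(\alpha_i)\,|\langle\alpha_i,\xi\rangle|
\]
defines a $W$-invariant grading of $A$, and hence a grading of $H$.

In the first case, $A[\beta^{-1}]$ has no negative part, and its degree zero part is $\C[\beta^{\pm1}][\Lambda\cap\ker\tau]$. This has transcendence degree $2$, and $H\subset A[\beta^{-1}]$.

In the second case, suppose that some $x_\xi$ has degree $1$. Then one cocharacter, say $\alpha_1$, takes the value $\pm1$ on $\xi$, while all the others vanish on $\xi$ and so are proportional. Only the normal directions of the two lines can then occur, and by symmetry each occurs once. Thus $d=2$, $\alpha_2=s\alpha_1$, and $(\alpha_1,\alpha_2)$ maps $\Lambda$ onto $\Z^2$. This means $X'=\tilde X$, which contradicts $\pi_1(Y)\neq1$. So $\deg x_\xi\geq2$ for all $\xi\neq0$, and by Lemma \ref{ring}, $H$ has no negative part. Since $\tau$ and $\beta^2$ have positive degree, $\Spec H_0$ is contained in $\bar\mu^{-1}(0)$, and so has dimension at most $2$.

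In either case the grading defines a $\C^\ast$-action which retracts $Y$ onto its fixed locus $\Spec H_0$. This is a smooth affine variety of dimension at most $2$, so its homology vanishes above degree $2$ \cite{AF}. This contradicts $H_3(Y;\Q)\neq0$.
\end{proof}

\end{document}
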